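\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.2cm,top=3.2cm,right=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathrm{m}}
\newcommand{\alg}{\mathrm{alg}}
\numberwithin{equation}{section}

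\subjclass[2020]{11G35, 11G50, 11J25, 11R18, 11R27}

\begin{document}

\title[Ih's conjecture on cosets of primary torsion]{Ih's conjecture for tori on almost all cosets of the primary torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ih's conjecture predicts that the torsion points of $\Gm^d$ that are $S$-integral with respect to a non-special divisor over a number field are not Zariski dense. For every such divisor and every prime $p$, we prove this on almost all cosets of the group of points of $p$-power order. No hypothesis is made on how the divisor meets the compact torus. The proof combines a logarithmic equidistribution theorem that allows boundedly many exceptional conjugates with Leopoldt's conjecture for abelian fields.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G=\Gm^d$ over $\Qbar$. A prime divisor of $G$ is \emph{special} if it is a torsion coset, that is, the translate of a subtorus by a point of finite order. The following is the multiplicative form of a conjecture of Ih; see \cite[\S3]{BIR}, \cite{GI} and \cite[\S1]{DH}.

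\medskip
\noindent\textbf{Ih's conjecture for tori.} \emph{If an effective divisor $D$ of $G$ has a non-special component and $S$ is a finite set of primes, then some proper closed subset of $G$ contains all torsion points that are $S$-integral with respect to $D$.}
\medskip

Baker, Ih and Rumely \cite{BIR} proved this for $d=1$, using linear forms in logarithms. For $d\ge2$ the closest earlier work is that of Dimitrov and Habegger \cite{DH}. They treat the case $S=\emptyset$ when all conjugates of an equation $P$ for $D$ are \emph{essentially atoral}. This means that, apart from torsion cosets, their zeros on the compact torus $(S^1)^d$ lie in an algebraic set of codimension at least two.

The condition fails for a polynomial as simple as
\begin{equation}\label{eq:example}
P=1+x+x^{-1}+y+y^{-1},
\end{equation}
which vanishes along a real curve in $(S^1)^2$. The obstacle is an old problem on small sums of roots of unity \cite{Myerson}. If $\zeta$ has order $N$, the known general lower bounds for a nonzero value $|P(\zeta)|$ are exponentially small in $N$. One conjugate of that size is enough to defeat the equidistribution argument. Habegger \cite{Hab} and Cheng \cite{Cheng} show that orders admitting very small sums are rare. Dimitrov \cite{Dim} proves convergence to the Mahler measure when one averages over all of $G[N]$. These results do not control single Galois orbits along a sparse sequence of orders such as $mp^k$.

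\subsection{Our main result}

Let $T$ be a finite set of primes. Write $G[T^\infty]$ for the group of torsion points whose order has all its prime factors in $T$. For $m$ prime to $T$, put
\[
i_T(m)=\bigl[(\zz/m\zz)^\times:\langle p : p\in T\rangle\bigr].
\]
If $m$ has $s$ distinct odd prime factors, then $i_T(m)\ge 2^{s-\#T}$.

\begin{mainthm}
Let $X$ be a non-special prime divisor of $G$, and let $\pi\colon G\to G/\Stab(X)$ be the quotient map. There is a constant $c$, depending only on $X$, with the following property. Let $S$ and $T$ be disjoint finite sets of primes. Let $\omega$ be a torsion point of order prime to $T$, and let $m$ be the order of $\pi(\omega)$. If $i_T(m)>c$, then the points of $\omega\, G[T^\infty]$ that are $S$-integral with respect to $X$ are not Zariski dense in $G$.
\end{mainthm}

For a single prime we can also remove the restriction on $S$. In the next statement, densities are taken by counting points of order at most $x$ and letting $x\to\infty$.

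\begin{maincor}
Let $D$ be an effective divisor of $G$ with a non-special component, and let $p$ be a prime. Among the torsion points of order prime to $p$ there is a set $\mathcal W$ of density one such that, for every $\omega\in\mathcal W$ and every finite set of primes $S$, the points of $\omega\,G[p^\infty]$ that are $S$-integral with respect to $D$ are not Zariski dense in $G$.
\end{maincor}

Each of these cosets is itself Zariski dense. To our knowledge, this is the first result in dimension $d\ge2$ that proves the conjecture on such cosets for every divisor. It is new already for \eqref{eq:example} with $S=\emptyset$, where it concerns the units of the form $1+2\cos\alpha+2\cos\beta$.

\subsection{Ingredients of the proof}

We start as in \cite{BIR}, by playing the product formula against equidistribution. Suppose that $P(\zeta)$ is a unit. The average of $\log|P(\zeta)|$ over all conjugates is then zero, whereas equidistribution predicts a positive limit. We do not prove a lower bound that excludes very small conjugates. We show instead that their number is bounded (Theorem~\ref{thm:bounded}), and that they are the only obstruction to equidistribution (Theorem~\ref{thm:equid}).

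Next we take the norm of $P(\zeta)$ to a fixed abelian field $F$ in which the primes of $T$ split completely. This norm is congruent to $1$ modulo the $T$-part $n$ of the order of $\zeta$. By Brumer's theorem, a fixed power of it is the $n$-th power of a unit $u$. The height of $u$ is bounded, so $u$ is constant along a subsequence. The asymptotic information from equidistribution therefore becomes a set of exact equalities between the absolute values of most conjugates of $u$. Galois theory extends these equalities to the remaining conjugates, which contradicts the product formula.

The archimedean part builds on earlier ideas. The reduction to one variable, together with the use of a theorem of Bombieri, Masser and Zannier, comes from \cite{DH}. Bounded exceptional sets appear in \cite{Dim}, and the o-minimal counting theorem is Habegger's \cite{Hab}.

\subsection{The remaining cosets}

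We do not prove the full conjecture. In particular, the Main Theorem says nothing about points of large prime order, or about the coset $G[p^\infty]$ itself. In both cases there is no fixed field $F$ with the properties that we need.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Part~\ref{part:arch} (\S\S\ref{sec:separation}--\ref{sec:equid}) concerns the archimedean size of $P(\zeta)$ and makes no use of integrality. Part~\ref{part:arith} (\S\S\ref{sec:units}--\ref{sec:almost}) contains the arithmetic argument and the proofs of the Main Theorem and its corollary.

\section{Preliminaries}\label{sec:prelim}

We regard $\Qbar$ as a subfield of $\cc$. Vectors carry the maximum norm, and $\ee(\theta)=(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_d})$. For a torsion point $\zeta$ put
\[
\delta(\zeta)=\min\{|b| : b\in\zz^d\setminus\{0\},\ \zeta^b=1\}.
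\]
A sequence of torsion points is \emph{strict} if $\delta$ tends to infinity along it. Every Zariski dense set of torsion points contains a strict sequence. We write $\mm(P)=\int_{(S^1)^d}\log|P|$ for the Mahler measure, and $h$ for the absolute logarithmic Weil height.

A Laurent polynomial is \emph{primitive} if its coefficients are algebraic integers that generate the unit ideal. Every prime divisor $X$ has an irreducible primitive equation $P$, because every ideal becomes principal in a finite extension. A torsion point $\zeta$ is \emph{integral at $q$} with respect to $X$ if $|P(\zeta)|_v=1$ for all places $v$ of $\Qbar$ above the prime $q$. It is \emph{$S$-integral} if this holds for all $q\notin S$. For a general divisor we impose the condition on every component. This agrees with the usual definition by closures in the standard model of $G$.

\begin{definition}
A Laurent polynomial $P$ over $\Qbar$ in $d\ge2$ variables is \emph{admissible} if it is irreducible and the differences of its exponents generate $\zz^d$. The last condition says that its zero set has trivial stabilizer.
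\end{definition}

\subsection{Three quoted theorems}

\begin{thm}[{\cite[Theorems 1.6 and 4.1]{BMZ}}]\label{thm:bmz}
Let $F_1,F_2$ be coprime Laurent polynomials over $\Qbar$ in $r\ge2$ variables. There is a $B\ge1$ with the following property. Let $\eta\in\Gm^r$ be torsion, let $a\in\zz^r$ and $\rho\in\cc^\times$, and suppose that $F_1$ and $F_2$ vanish at $y=\eta\rho^a=(\eta_1\rho^{a_1},\dots,\eta_r\rho^{a_r})$. Then $y^b=1$ for some $b\in\zz^r$ with $0<|b|\le B$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{DH}}]\label{thm:dh}
Let $W$ be a Laurent polynomial over $\Qbar$ whose zeros on $(S^1)^d$ lie in an algebraic set of codimension at least two. Along any strict sequence $(\zeta_n)$, the average of $\log|W|$ over the $\Gal(\Qbar/\qq)$-orbit of $\zeta_n$ is finite for large $n$ and tends to $\mm(W)$.
\end{thm}

For $Z\subseteq\rr^d$, let $Z^{\alg}$ be the union of the connected semi-algebraic subsets of $Z$ of positive dimension.

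\begin{thm}[{\cite[Theorem 2]{Hab}}]\label{thm:hab}
Let $Z\subseteq\rr^d$ be closed and definable in $\rr_{\mathrm{an}}$, and let $\epsilon>0$. There are $C\ge1$ and $\vartheta\in(0,1]$ such that, for all $N\ge1$ and $\Lambda\ge1/\vartheta$, at most $CN^\epsilon$ points $\theta\in\qq^d$ with coordinates of multiplicative height at most $N$ satisfy
\[
\dist(\theta,Z)<N^{-\Lambda}\quad\text{and}\quad\dist(\theta,Z^{\alg})\ge N^{-\vartheta\Lambda}.
\]
\end{thm}

\subsection{Reduction to one variable}

\begin{lem}\label{lem:short}
A cyclic subgroup of $\Gm^r$ of order $n\ge2$ contains an element $\ee(a/s)$ of exact order $s$, where $a\in\zz^r$ and $1\le|a|\le s\,n^{-1/r}$.
\end{lem}

\begin{proof}
The inverse image of the subgroup in $\rr^r$ is a lattice of covolume $1/n$. By Minkowski's theorem it contains a vector $\theta\ne0$ with $|\theta|\le n^{-1/r}$. Let $s$ be the order of $\ee(\theta)$, and put $a=s\theta$.
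\end{proof}

For $Q\in\cc[z^{\pm1}]$, let $\|Q\|$ be the largest modulus of a coefficient.

\begin{lem}\label{lem:sparse}
Let $\ell\ge2$. Let $Q\ne0$ have at most $\ell$ terms, with exponents in an interval of length $\Delta\ge1$. There are an absolute constant $C_0$ and a constant $c_\ell>0$ for which the following hold.
\begin{itemize}
\item[(i)] For $u\ge0$ and $s\ge1$, at most $C_0e^{-u/\ell}s+2\Delta$ points $z\in\mu_s$ satisfy $|Q(z)|<e^{-u}\|Q\|$.
\item[(ii)] Let $|z_0|=1$ and $0<t\le1$. If $Q$ has no zero in $\cc^\times$ within distance $2\Delta t$ of $z_0$, then $|Q(z_0)|\ge c_\ell\, t^{\ell-1}\|Q\|$.
\end{itemize}
\end{lem}

\begin{proof}
The Tur\'an--Nazarov inequality \cite[\S1]{Nazarov} gives an absolute $C_0\ge1$ such that
\[
\|Q\|\le\bigl(C_0/|E|\bigr)^{\ell-1}\sup_E|Q|
\]
for every $E\subseteq S^1$ of normalized measure $|E|>0$.

For (i), let $E$ be the subset of $S^1$ where $|Q|<e^{-u}\|Q\|$. Then $|E|\le C_0e^{-u/\ell}$. Since $|Q|^2$ is a trigonometric polynomial of degree at most $\Delta$, the set $E$ is a union of at most $2\Delta$ arcs. An arc of measure $x$ contains at most $xs+1$ points of $\mu_s$.

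For (ii), let $E$ be the arc where $|z-z_0|\le t$, so that $|E|\ge t/\pi$. Factoring $Q$ shows that $|Q(z)|\le(1+\frac1{2\Delta})^\Delta|Q(z_0)|\le2|Q(z_0)|$ on $E$.
\end{proof}

\part{Small values at torsion points}\label{part:arch}

In this part we study the conjugates of $P(\zeta)$ for an admissible polynomial $P$. Section~\ref{sec:separation} separates torsion points from subvarieties of codimension two. Section~\ref{sec:exceptional} applies this on $G\times G$ to bound the number of very small conjugates. Section~\ref{sec:equid} proves equidistribution in their absence.

\section{Separation in codimension two}\label{sec:separation}

\begin{prop}\label{prop:separation}
Let $F_1,F_2$ be coprime Laurent polynomials over $\Qbar$ in $r\ge2$ variables. There are $B,C\ge1$ such that every torsion point $\xi$ with $\delta(\xi)>B$ satisfies
\[
\max\{|F_1(\xi)|,|F_2(\xi)|\}\ge\exp(-CN^{1-1/r}),
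\]
where $N$ is the order of $\xi$.
\end{prop}

\begin{proof}
We may assume that the $F_i$ have integral coefficients in a number field $K$, and at most $\ell\ge2$ terms each. Implied constants depend only on $F_1$ and $F_2$. Take $B$ from Theorem~\ref{thm:bmz}. Put $n=N^{1-1/r}$ and $U=Cn$, with $C$ large. We assume that $N\ge2$ and $|F_i(\xi)|\le e^{-U}$ for $i=1,2$, and we show that $\delta(\xi)\le B$.

Apply Lemma~\ref{lem:short} to $\langle\xi\rangle$, and put $g=N/s$. Then $g|a|\le n$. The point $\xi^g$ has order $s$, so it equals $\ee(ja/s)$ for some integer $j$. With $z_0=e^{2\pi ij/N}$ we obtain
\[
\xi=\eta z_0^a,\qquad\eta^g=1 .
\]
Put $Q_i(z)=F_i(\eta z^a)$. Its exponents are $O(|a|)$. Its coefficients are integers of $E=K(\mu_g)$, all of whose conjugates are $O(1)$. If $Q_1=Q_2=0$, then Theorem~\ref{thm:bmz} gives $\delta(\xi)\le B$. We may therefore assume that $Q_1\ne0$. Taking the norm of a nonzero coefficient gives $\|Q_1\|\ge e^{-O(g)}$.

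We use Lemma~\ref{lem:sparse}(ii) with $t=e^{-U/\ell}$. For large $C$ we have $c_\ell t^{\ell-1}\|Q_1\|>e^{-U}$. Hence $Q_1$ has a zero $\rho$ with
\[
|\rho-z_0|\le O(n)\,e^{-U/\ell}\le e^{-U/(2\ell)}.
\]
On the segment from $z_0$ to $\rho$ we have $Q_2'=O(n)$. It follows that
\begin{equation}\label{eq:Q2small}
|Q_2(\rho)|\le e^{-U/(3\ell)}.
\end{equation}

The sum of the heights of the zeros of $Q_1$ is $O(1)$. Indeed, $Q_1$ has integral coefficients, and all its conjugates have bounded Mahler measure. Thus
\[
[E(\rho):E]\,h(\rho)=O(1),\qquad[E(\rho):E]=O(|a|).
\]
We also have $h(Q_2(\rho))=O(1+|a|h(\rho))$. Therefore
\[
[E(\rho):\qq]\,h(Q_2(\rho))=O(g|a|)=O(n).
\]
For large $C$, Liouville's inequality and \eqref{eq:Q2small} now force $Q_2(\rho)=0$.

By Theorem~\ref{thm:bmz}, there is a $b$ with $0<|b|\le B$ and $(\eta\rho^a)^b=1$. Then
\[
|\xi^b-1|=|z_0^{a\cdot b}-\rho^{a\cdot b}|=O(ne^{-U/(2\ell)})<1/N,
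\]
where we use $N\le n^2$. As $\xi^b$ is an $N$-th root of unity, it equals $1$.
\end{proof}

\section{Exceptional conjugates}\label{sec:exceptional}

\begin{definition}
A torsion point $x\in G$ of order $N$ is \emph{exceptional} for $P$ if
\[
|P(x)|<\exp\bigl(-N^{1-1/(3d)}\bigr).
\]
\end{definition}

Let $P_1,P_2$ be admissible polynomials with the same Newton polytope $\Pi$, and let $X_1,X_2$ be their zero sets. We call a torsion coset $Y\subseteq G\times G$ a \emph{link} if both projections $\pr_i\colon Y\to G$ are surjective and the divisors $\pr_1^{-1}X_1$ and $\pr_2^{-1}X_2$ of $Y$ have a common component.

\begin{lem}\label{lem:links}
There are only finitely many links, and each is finite over both factors.
\end{lem}

\begin{proof}
Let $Y$ be a link, let $Y_0$ be the subtorus of which it is a coset, and let $V$ be a common component. Write $H_i$ for the kernel of $\pr_i$ on $Y_0$. The identity component of $H_i$ stabilizes $V$. Hence $\pr_i(V)=X_i$ and $\pr_i^{-1}X_i=H_iV$.

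The stabilizer of $V$ in $Y_0$ maps into $\Stab(X_i)=\{1\}$ under each projection. So it lies in $H_1\cap H_2=\{1\}$. It follows that $H_i$ is finite, say of order $k_i$, and that $\dim Y=d$. Moreover, the reduced divisor $\pr_i^{-1}X_i$ is the sum of $k_i$ distinct translates of $V$.

Let $\Pi_V$ be the Newton polytope of $V$ in the character space of $Y_0$. Up to translation we have $\pr_i^*\Pi=k_i\Pi_V$. Taking volumes with respect to the character lattices gives
\[
k_i\vol(\Pi)=k_i^{\,d}\vol(\Pi_V).
\]
Since $d\ge2$ and $\vol(\Pi)>0$, we get $k_1=k_2$. Thus the automorphism $(\pr_1^*)^{-1}\pr_2^*$ of $\qq^d$ maps $\Pi$ to a translate of $\Pi$. It permutes the differences of the vertices of $\Pi$, and these span $\qq^d$. There are only finitely many such automorphisms, and the automorphism determines $Y_0$.

Now fix $Y_0$ and write $Y=(1,\gamma)Y_0$. Then $V=(1,\gamma)V_0$, where $V_0$ is one of the finitely many components of the inverse image of $X_1$ in $Y_0$. The equality $X_2=\gamma\cdot\pr_2(V_0)$ determines $\gamma$ from $V_0$, because $\Stab(X_2)$ is trivial.
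\end{proof}

\begin{lem}\label{lem:pairs}
There is a $B$ with the following property. Let $x,y$ be torsion points of the same order with $\delta(x),\delta(y)>B$. If $x$ is exceptional for $P_1$ and $y$ is exceptional for $P_2$, then $(x,y)$ lies on a link.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples $(x_n,y_n)$, of orders $N_n\to\infty$, with $(x_n)$ and $(y_n)$ strict. Choose a torsion coset $Y=\gamma Y_0$ of least dimension that contains infinitely many terms, with $\gamma$ torsion. Discard the other terms. By minimality, the points $\xi_n=\gamma^{-1}(x_n,y_n)$ form a strict sequence in $Y_0\cong\Gm^r$. Both projections of $Y$ are surjective, because $(x_n)$ and $(y_n)$ are strict. In particular $2\le d\le r\le2d$.

The coset $Y$ is not a link. So the Laurent polynomials $F_i(\xi)=P_i(\pr_i(\gamma\xi))$ on $Y_0$ are coprime. The order of $\xi_n$ is $O(N_n)$, and Proposition~\ref{prop:separation} gives
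\[
\max\{|P_1(x_n)|,|P_2(y_n)|\}\ge\exp\bigl(-O(N_n^{1-1/(2d)})\bigr).
\]
For large $n$ this contradicts the assumption that both points are exceptional.
\end{proof}

\begin{thm}\label{thm:bounded}
Let $P$ be admissible, with coefficients in a finite Galois extension $K$ of $\qq$. There is a constant $c_0$ such that, for every torsion point $\zeta$ with $\delta(\zeta)$ large enough, at most $c_0$ elements $\sigma\in\Gal(K(\zeta)/\qq)$ have the property that $\sigma\zeta$ is exceptional for $P^\sigma$.
\end{thm}

\begin{proof}
The finitely many conjugates of $P$ are admissible and have the same Newton polytope. The conjugates of $\zeta$ have the same order and the same value of $\delta$. Suppose that $\sigma_1$ has the stated property. If $\sigma$ has it too, then $(\sigma_1\zeta,\sigma\zeta)$ lies on a link for $(P^{\sigma_1},P^\sigma)$, by Lemma~\ref{lem:pairs}. By Lemma~\ref{lem:links}, this leaves a bounded number of possibilities for $\sigma\zeta$. Finally, $\sigma$ is determined by $\sigma|_K$ and $\sigma\zeta$.
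\end{proof}

\section{Logarithmic equidistribution}\label{sec:equid}

\begin{thm}\label{thm:equid}
Let $P$ be admissible and let $M\ge1$. Let $(\zeta_n)$ be a strict sequence whose orders are multiples of $M$ with no prime factors other than those of $M$. Put $\Omega_n=\zeta_n\langle\zeta_n^M\rangle$. If no point of any $\Omega_n$ is exceptional for $P$, then
\[
\lim_{n\to\infty}\frac1{\#\Omega_n}\sum_{x\in\Omega_n}\log|P(x)|=\mm(P).
\]
\end{thm}

\begin{proof}
Let $N=N_n$ be the order of $\zeta_n$, and let $\nu_n$ be the uniform probability measure on $\Omega_n$. The Galois orbit of $\zeta_n$ over $\qq$ is a disjoint union of $\varphi(M)$ cosets of $\langle\zeta_n^M\rangle$. One of them is $\Omega_n$, and each has $N/M$ elements. By Weyl's criterion, these cosets become equidistributed in $(S^1)^d$.

Put $\lambda=-\log|P|$. This function is integrable on $(S^1)^d$, and $\min\{\lambda,A\}$ is continuous for every real $A$. So it suffices to prove that
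\begin{equation}\label{eq:goal}
\lim_{A\to\infty}\ \limsup_{n\to\infty}\int(\lambda-A)^+\,d\nu_n=0 .
\end{equation}
Implied constants below depend only on $P$ and $M$.

\medskip
\noindent\textbf{Step 1: a subset of codimension two.}
Write $P=\sum_{b\in I}c_bx^b$ with all $c_b\ne0$, and put $\ell=\#I$. Let $R$ be the product of the subsums $\sum_{b\in J}c_bx^b$ over all nonempty proper subsets $J\subset I$. A comparison of Newton polytopes shows that $P$ divides none of these subsums. Hence $Y=\{P=R=0\}$ has codimension at least two.

On $(S^1)^d$, the function $W=|P|^2+|R|^2$ is a Laurent polynomial with algebraic coefficients, and its zeros lie in $Y$. Put $\psi=-\frac12\log W$. We apply Theorem~\ref{thm:dh} to $W$, and ordinary equidistribution to $\min\{\psi,A\}$. Together they show that the average of $(\psi-A)^+$ over the Galois orbit of $\zeta_n$ tends to its integral. Therefore
\begin{equation}\label{eq:psi}
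\limsup_{n\to\infty}\int(\psi-A)^+d\nu_n\le\varepsilon(A):=\varphi(M)\int_{(S^1)^d}(\psi-A)^+,
\end{equation}
and $\varepsilon(A)\to0$ as $A\to\infty$.

Let $a\in\zz^d\setminus\{0\}$ and $x\in G$, and put $Q_x(z)=P(xz^a)$. The function $b\mapsto a\cdot b$ is not constant on $I$. So every coefficient of $Q_x$ is the value at $x$ of a proper subsum. This has two consequences:
\begin{equation}\label{eq:content}
W(x)^{1/2}=O(\|Q_x\|)\quad\text{for }x\in(S^1)^d,
\end{equation}
and every coset of a positive-dimensional subtorus on which $P$ vanishes is contained in $Y$.

\medskip
\noindent\textbf{Step 2: moderately small values.}
Put $U=N^{1/(2d)}$. Choose $a$ and $s$ by applying Lemma~\ref{lem:short} to $\langle\zeta_n^M\rangle$, so that $|a|/s=O(N^{-1/d})$. For $x\in\Omega_n$ put
\[
\lambda'(x)=-\log\bigl(|P(x)|/\|Q_x\|\bigr).
\]
By \eqref{eq:content} and the bound $\|Q_x\|=O(1)$, there is a constant $C_1\ge0$ with
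\[
\lambda\le\lambda'+\psi+C_1,\qquad\lambda'\le\lambda+C_1 .
\]
The set $\Omega_n$ is a disjoint union of sets $\{xz^a : z\in\mu_s\}$, each of cardinality $s$. On such a set we have $\lambda'(xz^a)=-\log(|Q_x(z)|/\|Q_x\|)$. Lemma~\ref{lem:sparse}(i) thus gives
\[
\nu_n\{\lambda'>u\}=O\bigl(e^{-u/\ell}+N^{-1/d}\bigr)\qquad(u\ge0).
\]
Let $A\ge0$. We integrate this bound over $A\le u\le U+C_1$ and use \eqref{eq:psi}. The result is
\begin{equation}\label{eq:moderate}
\limsup_{n\to\infty}\int_{\lambda\le U}(\lambda-2A-C_1)^+d\nu_n\le O(e^{-A/\ell})+\varepsilon(A).
\end{equation}

\medskip
\noindent\textbf{Step 3: very small values.}
Let $Z=\{\theta\in[0,1]^d : P(\ee(\theta))=0\}$. If $Z$ is empty, then $\lambda$ is bounded and \eqref{eq:goal} is clear. Otherwise, the {\L}ojasiewicz inequality gives a $\kappa>0$ with
\[
\dist(\theta,Z)=O(|P(\ee(\theta))|^\kappa)\qquad(\theta\in[0,1]^d).
\]

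We claim that $\ee(Z^{\alg})\subseteq Y$. Take a connected Nash submanifold of $\rr^d$ of positive dimension that is contained in $Z$. By analytic continuation, $P\circ\ee$ vanishes on its Zariski closure in $\cc^d$, which is irreducible. By Ax's theorem \cite{Ax}, the Zariski closure of the image under $\ee$ of an irreducible algebraic variety is a coset of a subtorus. Here that coset has positive dimension, so it lies in $Y$ by Step~1. The union of these submanifolds is dense in $Z^{\alg}$, and the claim follows.

Apply Theorem~\ref{thm:hab} to $Z$ with $\epsilon=1/(6d)$, and let $n$ be large. Write the points of $\Omega_n$ as $x=\ee(\theta)$ with $\theta\in[0,1)^d\cap N^{-1}\zz^d$. Let $u=2^jU$ with $j\ge0$, and consider the points with $u<\lambda(x)\le2u$. They satisfy
\[
\dist(\theta,Z)<e^{-\kappa u/2}=N^{-\Lambda},\qquad\Lambda=\frac{\kappa u}{2\log N}\ge\frac1\vartheta .
\]
With $O(N^{1/(6d)})$ exceptions, they therefore lie within $e^{-\vartheta\kappa u/2}$ of $Z^{\alg}$. By the claim, every such point satisfies
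\[
\psi(x)\ge\vartheta\kappa u/4\ge\vartheta\kappa\lambda(x)/8 .
\]
For fixed $A\ge0$ and large $n$, these inequalities give $\psi(x)\ge2A$, and then $\lambda(x)=O((\psi(x)-A)^+)$.

By hypothesis, $\lambda\le N^{1-1/(3d)}$ on $\Omega_n$. So only $O(\log N)$ values of $j$ occur, and all the exceptions together contribute $O(N^{-1/(6d)}\log N)$ to $\int\lambda\,d\nu_n$. With \eqref{eq:psi} we obtain
\begin{equation}\label{eq:large}
\limsup_{n\to\infty}\int_{\lambda>U}\lambda\,d\nu_n=O(\varepsilon(A)).
\end{equation}
Now \eqref{eq:goal} follows from \eqref{eq:moderate} and \eqref{eq:large}.
\end{proof}

\part{Integral torsion points}\label{part:arith}

Section~\ref{sec:units} supplies the two non-archimedean statements that we need. The Main Theorem is proved in \S\ref{sec:proof}, and its corollary in \S\ref{sec:almost}. Throughout, a \emph{$T$-number} is a positive integer whose prime factors all lie in the finite set $T$.

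\section{Units and norms}\label{sec:units}

The first lemma shows that the primes of $S$ play no role. Its proof uses the large Frobenius orbits of roots of unity of $T$-power order, as in Sinnott's work \cite{Sinnott}.

\begin{lem}\label{lem:unit}
Let $P$ be primitive, let $\omega$ be a torsion point, and let $q\notin T$ be a prime. Every $\zeta\in\omega\,G[T^\infty]$ with $\delta(\zeta)$ large enough satisfies $|P(\zeta)|_v=1$ at all places $v$ above $q$.
\end{lem}

\begin{proof}
Let $K$ be a number field containing the coefficients $c_b$ of $P$ and the coordinates of $\omega$. Choose $f\ge1$ such that every residue field of $K$ above $q$ embeds in $\mathbb F_{q^f}$.

The closed subgroup of $\prod_{p\in T}\zz_p^\times$ generated by $q^f$ is open. Indeed, some power of $q^f$ lies in $\prod_p(1+2p\zz_p)$ and is nontrivial in each factor, and a closed subgroup of this product of pro-$p$ groups is the product of its projections. Choose a $T$-number $M_0$, divisible by every $p\in T$, such that the subgroup contains $1+M_0\zz$.

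Write $\zeta=\omega\xi$, and suppose that $P(\zeta)$ reduces to zero at $v$. Applying powers of Frobenius, we find that $P(\zeta\xi^{M_0j})$ reduces to zero for every $j\in\zz$. That is,
\[
\sum_b c_b\,\zeta^b\,(\xi^{M_0b})^j\equiv0\pmod v\qquad(j\in\zz).
\]
If $\delta(\zeta)$ is large, the roots of unity $\xi^{M_0b}$ are pairwise distinct as $b$ runs through the exponents of $P$. Their orders are prime to $q$, so they remain distinct modulo $v$. By Vandermonde's determinant, every $c_b$ reduces to zero. This contradicts primitivity.
\end{proof}

The second lemma is a finite-level form of a fact from Iwasawa theory: at a completely split prime, a unit of infinite order in an abelian field is not a universal norm in the cyclotomic tower.

\begin{lem}\label{lem:norm}
Let $F$ be an abelian number field in which every prime of $T$ splits completely. There is an integer $c_F\ge1$ with the following property. If $n$ is a $T$-number and $\beta\in F$ is the norm of a unit of $F(\mu_n)$, then $\beta^{c_F}=u^n$ for some unit $u$ of $F$.
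\end{lem}

\begin{proof}
Write $\beta$ as a root of unity times $\epsilon_1^{e_1}\cdots\epsilon_r^{e_r}$, where the $\epsilon_i$ are fundamental units of $F$. Let $p^k$ be the exact power of $p\in T$ dividing $n$, with $k\ge1$.

At each prime $\mathfrak p$ above $p$ we have $F_{\mathfrak p}=\qq_p$, and $\beta$ is the norm of a unit of $\qq_p(\mu_{p^k})$. Such norms lie in $1+p^k\zz_p$; see \cite[Chapter V, Proposition 1.8]{Neukirch}. Hence
\[
\sum_ie_i\,(\log_p\epsilon_i)_{\mathfrak p\mid p}\in p^k\zz_p^{[F:\qq]} .
\]
Leopoldt's conjecture holds for $F$ by Brumer's theorem \cite{Brumer}. It says that the vectors $(\log_p\epsilon_i)_{\mathfrak p\mid p}$ are linearly independent over $\qq_p$. So there is a $c_p\ge0$, depending only on $F$ and $p$, such that $p^k$ divides every $p^{c_p}e_i$. Take for $c_F$ the product of $\prod_{p\in T}p^{c_p}$ and the number of roots of unity in $F$.
\end{proof}

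\section{Proof of the Main Theorem}\label{sec:proof}

We first reduce to an admissible polynomial. Let $P$ be an irreducible primitive equation for $X$. Let $b_1,\dots,b_r$ be a basis of the lattice generated by the differences of its exponents. The map
\[
x\mapsto(x^{b_1},\dots,x^{b_r})
\]
is surjective with kernel $\Stab(X)$, so we may identify it with $\pi$. Up to a monomial, $P=P'\circ\pi$. Here $P'$ is irreducible and primitive, and the differences of its exponents generate $\zz^r$.

The map $\pi$ sends $S$-integral points of $\omega\,G[T^\infty]$ to $S$-integral points of $\pi(\omega)\,\Gm^r[T^\infty]$. It also sends Zariski dense sets to Zariski dense sets. If $r=1$, then the zero of $P'$ is not a root of unity, since $X$ is not special. In that case only finitely many roots of unity are $S$-integral, by \cite[Theorem~0.1]{BIR}. If $r\ge2$, then $P'$ is admissible. It therefore remains to prove the following statement.

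\begin{thm}\label{thm:reduced}
Let $P$ be admissible and primitive, with coefficients in a finite Galois extension $K$ of $\qq$. Let $c_0\ge1$ be as in Theorem~\ref{thm:bounded}. Let $S$ and $T$ be disjoint finite sets of primes. Let $\omega$ be a torsion point whose order $m$ is prime to $T$ and satisfies
\[
i_T(m)>2c_0[K:\qq].
\]
Then no strict sequence in $\omega\,G[T^\infty]$ consists of $S$-integral points.
\end{thm}

\begin{proof}
Suppose that $(\zeta_n)$ is such a sequence. We pass to subsequences without changing notation.

\medskip
\noindent\textbf{Step 1: normalizations.}
We may assume that, for each $p\in T$, the $p$-primary component of $\zeta_n$ either is constant or has order tending to infinity. Absorb the constant components into $\omega$, and remove the corresponding primes from $T$. This does not decrease $i_T(m)$. The order of $\zeta_n$ is now $N_n=mt_n$, where $t_n$ is a $T$-number in which the exponent of every $p\in T$ tends to infinity.

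We have $S\cap T=\emptyset$. So Lemma~\ref{lem:unit}, applied to each $q\in S$, lets us assume that every $P(\zeta_n)$ is an algebraic unit.

Put $L_n=K(\zeta_n)=K(\mu_{N_n})$. Choose $M=m\prod_{p\in T}p^j$, with $j\ge1$ so large that $K\cap\qq(\mu_{N_n})\subseteq\qq(\mu_M)$ for all $n$. We may assume that $M$ divides every $N_n$. Then
\begin{equation}\label{eq:galois}
\Gal(L_n/K(\mu_M))=\{t\in(\zz/N_n\zz)^\times : t\equiv1\bmod M\},
\end{equation}
and the orbit of $\zeta_n$ under this group is $\zeta_n\langle\zeta_n^M\rangle$.

Let $F$ be the subfield of $\qq(\mu_m)$ fixed by $\langle p:p\in T\rangle$. All primes of $T$ split completely in $F$, and $[F:\qq]=i_T(m)$. Put
\[
\Gamma=\Gal(F/\qq),\qquad H=\Gal(F/F\cap K).
\]
The hypothesis gives $\#H>2c_0$. By \eqref{eq:galois}, we have $[L_n:F]=\kappa t_n$ for a constant $\kappa>0$.

\medskip
\noindent\textbf{Step 2: a fixed unit.}
Let $\beta_n=N_{L_n/F}(P(\zeta_n))$. Since $F(\mu_{t_n})\subseteq L_n$, Lemma~\ref{lem:norm} provides units $u_n$ of $F$ with
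\[
\beta_n^{c_F}=u_n^{t_n}.
\]
For $g\in\Gamma$ this gives
\begin{equation}\label{eq:logu}
\log|gu_n|=\frac{c_F\kappa}{[L_n:F]}\sum_{\substack{\sigma\in\Gal(L_n/\qq)\\ \sigma|_F=g}}\log|P^\sigma(\sigma\zeta_n)| .
\end{equation}
The right side is bounded above, independently of $n$. Only finitely many integers of $F$ have all their conjugates below a given bound. So we may assume that $u_n=u$ is constant.

\medskip
\noindent\textbf{Step 3: most conjugates of $u$.}
Let $E_n\subseteq\Gamma$ consist of the restrictions $\sigma|_F$ of those $\sigma$ for which $\sigma\zeta_n$ is exceptional for $P^\sigma$. By Theorem~\ref{thm:bounded}, we may assume that $E_n=E$ is constant and that $\#E\le c_0$.

Fix $g\notin E$. Split the sum in \eqref{eq:logu} according to the restriction $\tau$ of $\sigma$ to $K(\mu_M)$. By \eqref{eq:galois}, the part belonging to $\tau$ is the sum of $\log|P^\tau|$ over $\zeta_n'\langle(\zeta_n')^M\rangle$, for some conjugate $\zeta_n'$ of $\zeta_n$. No point of this coset is exceptional for $P^\tau$. By Theorem~\ref{thm:equid}, the average over the coset tends to $\mm(P^\tau)$.

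Let $\mu(g)$ be the average of $\mm(P^\tau)$ over the elements $\tau\in\Gal(K/\qq)$ that agree with $g$ on $F\cap K$. Letting $n\to\infty$ in \eqref{eq:logu}, we obtain
\begin{equation}\label{eq:exact}
\log|gu|=c_F\kappa\,\mu(g)\qquad(g\in\Gamma\setminus E).
\end{equation}
The function $\mu$ is constant on the cosets of $H$.

\medskip
\noindent\textbf{Step 4: all conjugates of $u$.}
Put $w=u\bar u\in F$. Since $F$ is abelian, $gw=|gu|^2$ for all $g\in\Gamma$. By \eqref{eq:exact}, the map $g\mapsto gw$ takes a single value on $H\setminus E$, which is more than half of $H$. The fibres of this map on $H$ are cosets of a subgroup. Hence $H$ fixes $w$, and $|gu|$ is constant on each coset of $H$. Every such coset contains an element outside $E$. It follows that \eqref{eq:exact} holds for \emph{all} $g\in\Gamma$.

Put $\widetilde P=\prod_{\tau\in\Gal(K/\qq)}P^\tau\in\zz[x_1^{\pm1},\dots,x_d^{\pm1}]$. We sum \eqref{eq:exact} over $\Gamma$. As $u$ is a unit, we find
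\[
0=\sum_{g\in\Gamma}\log|gu|=c_F\kappa\,\frac{[F:\qq]}{[K:\qq]}\,\mm(\widetilde P).
\]
By Kronecker's theorem in several variables \cite{Boyd,Smyth}, the zero set of an integral Laurent polynomial of Mahler measure zero is a finite union of torsion cosets. So the zero set of $P$ is a torsion coset of dimension $d-1\ge1$. This is impossible, because its stabilizer is trivial.
\end{proof}

\section{Almost all cosets}\label{sec:almost}

\begin{proof}[Proof of the Corollary]
For $d=1$ the statement is contained in \cite{BIR}, so let $d\ge2$. Choose a non-special component $X$ of $D$, and take $\pi$ and $c$ from the Main Theorem. Let $\mathcal W$ be the set of torsion points $\omega$ of order prime to $p$ such that
\begin{itemize}
\item[(a)] the order $m'$ of $\pi(\omega)$ satisfies $i_{\{p\}}(m')>c$, and
\item[(b)] $\omega$ is integral at $p$ with respect to $X$.
\end{itemize}
At each place above $p$, all points of $\omega\,G[p^\infty]$ have the same reduction as $\omega$. So if $\omega\in\mathcal W$, an $S$-integral point of this coset is also $(S\setminus\{p\})$-integral with respect to $X$. The Main Theorem applies with $T=\{p\}$.

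It remains to show that $\mathcal W$ has density one. The number of points of exact order $m$ lies between $m^d/2$ and $m^d$. It is therefore enough to show that the proportion of them failing (a) or (b) tends to zero along a set of integers $m$ that has density one among those prime to $p$.

We begin with (a). Choose $\omega$ uniformly among the points of order $m$. Its primary components are independent. Let $q$ be a prime factor of $m$ that does not divide the number of components of $\ker\pi$. Since $\dim\ker\pi<d$, the $q$-primary component of $\omega$ lies in $\ker\pi$ with probability at most $1/q$. Now fix $s$ with $2^{s-1}>c$. As the number of prime factors of $m$ tends to infinity, the probability that $m'$ has at least $s$ odd prime factors tends to one, and in that case (a) holds. The integers with a bounded number of prime factors have density zero, so this suffices.

For (b), let $P$ be a primitive equation for $X$, and form $\widetilde P$ as in \S\ref{sec:proof}. This polynomial is nonzero modulo $p$. Fix a place above $p$, and let $Z_m$ be the set of points of exact order $m$ at which $\widetilde P$ reduces to zero. Reduction is injective on $G[m]$, so $\#Z_m=O(m^{d-1})$.

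If $\omega$ fails (b), then its Galois orbit meets $Z_m$. The set $Z_m$ is stable under $x\mapsto x^p$. So a Galois orbit that meets it does so in at least $f$ points, where $f\ge\log m/\log p$ is the order of $p$ modulo $m$. Hence the number of points of order $m$ that fail (b) is
\[
O\bigl(m^{d-1}\varphi(m)/f\bigr)=O\bigl(m^d/\log m\bigr).
\]
This completes the proof.
\end{proof}

\end{document}
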